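\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Discretised sum-product theorems by elementary counting]{Discretised sum-product theorems\\ by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B99, 28A78, 28A80}
\keywords{Discretised sum-product, radial projections, entropy, Pl\"unnecke--Ruzsa}

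\begin{document}

\begin{abstract}
We give a short proof of the discretised sum-product theorem of M\'ath\'e and O'Regan, with the same hypotheses and exponents. No projection theorem or Furstenberg set estimate is assumed. The only results quoted are the Pl\"unnecke--Ruzsa inequality and the Balog--Szemer\'edi--Gowers theorem.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Szemer\'edi \cite{ES} showed that a finite set of integers cannot have both few sums and few products. Katz and Tao \cite{KT} asked for an analogue in which the set is $\sigma$-dimensional and its sums and products are counted at a small scale $\delta$. Bourgain \cite{B03} proved that there is always a gain of some power $\delta^{-\gamma}$, and Guth, Katz and Zahl \cite{GKZ} found a short proof with a small explicit $\gamma$. M\'ath\'e and O'Regan \cite{MO} reached every $\gamma<\min\{\sigma,1-\sigma\}/6$. For later bounds, including stronger ones, see \cite{OSb,RW,CO}.

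As far as we know, all previous proofs of the M\'ath\'e--O'Regan theorem rest on one long chain of results. It begins with Bourgain's projection theorem \cite{B10}, for which O'Regan, Shmerkin and Wang \cite{ORSW} have given a simpler proof. Next comes the improved Furstenberg set estimate of Orponen and Shmerkin \cite{OSa}, which requires a dichotomy for regular sets, a multiscale decomposition and an induction on scales. Orponen, Shmerkin and Wang \cite{OSW} iterate this estimate to obtain a radial projection theorem, and that theorem is the input to \cite{MO}. The route through the theorem of Ren and Wang \cite{RW} extends the chain further.

The purpose of this note is to replace the chain by a direct argument. Two observations make this possible. First, in an extremal configuration a single bush count determines the relevant entropies exactly, at uncountably many scales. Any two nearby such scales will do, so the three steps of \cite{OSa} listed above are not needed. Second, the case of Bourgain's theorem that then arises follows from a brief argument in which the size of a set is repeatedly squared.

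\subsection{Definitions and notation}
Logarithms are to base $2$. For a bounded set $X$ in $\R$ or $\R^2$, let $N_r(X)$ be the least number of intervals or squares of side $r$ that cover $X$. We write $f\lesssim g$ if $f\le Kg$ for a constant $K$, and $f\lessapprox g$ if for every $\epsilon>0$ we have $f\le K_\epsilon\delta^{-\epsilon}g$, where $\delta$ is the scale. The two-sided versions are $\sim$ and $\approx$.

In Sections \ref{sec.prelim} and \ref{sec.radial} we work with sequences of examples whose scales tend to $0$. The index is suppressed, and finitely many terms may be discarded. Implicit constants are independent of the index and of the points, squares and radii involved. A subset $X'$ of a finite set $X$ is \emph{large} if $|X'|\gtrapprox|X|$.

\begin{definition}
A finite non-empty $\delta$-separated set $A\subset\R$ is a \emph{$(\delta,\sigma,C)$-set} if $|A\cap B(x,r)|\le Cr^\sigma|A|$ whenever $x\in\R$ and $r\ge\delta$. In particular $|A|\ge\delta^{-\sigma}/C$.
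\end{definition}

\begin{definition}\label{def.config}
Fix $0<s\le2$ and $0<\kappa\le1$, and let $0<\eta\le1/2$. An \emph{$\eta$-configuration} consists of a scale $0<\delta\le\eta$, finite non-empty sets $E,F\subset[-2,2]^2$, and a set $\Omega\subset E\times F$, such that the following hold with $K=\delta^{-\eta}$.
\begin{enumerate}
\item For $r\ge\delta$, a disc of radius $r$ contains at most a proportion $Kr^s$ of $E$, and a strip of width $r$ at most a proportion $Kr^\kappa$. The same is true of $F$.
\item $K^{-1}|E||F|\le|\Omega|\le2^K$.
\item If $(p,q)\in\Omega$, the first coordinates of $p$ and $q$ differ by at least $\kappa$.
\end{enumerate}
We write $\Theta_p$ for the set of slopes of the lines $pq$ with $(p,q)\in\Omega$.
\end{definition}

\subsection{Main results}
The following is the main theorem of \cite{MO}. Either sign may be taken.

\begin{thm}\label{thm.main}
Let $0<\delta,\sigma<1$ and $C>0$, and put $c=\min\{2\sigma,1\}$. Every $(\delta,\sigma,C)$-set $A\subset[1,2]$ satisfies
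\begin{align*}
N_\delta(A\pm A)^2N_\delta(AA)^4&\gtrapprox\delta^{-5\sigma-c},\\
N_\delta(A\pm A)^2N_\delta(A/A)^3&\gtrapprox\delta^{-4\sigma-c}.
\end{align*}
The constants $K_\epsilon$ depend only on $\epsilon$, $C$ and $\sigma$.
\end{thm}

Taking sixth and fifth roots gives the discretised ring theorem, with gains $\min\{\sigma,1-\sigma\}/6$ for products and $\min\{\sigma,1-\sigma\}/5$ for quotients. Most of our work goes into proving the next statement, a discretised form of the radial projection theorem of \cite{OSW}.

\begin{thm}\label{thm.radial}
For all $s,\kappa$ as above and $\epsilon>0$, there is $\eta>0$ such that every $\eta$-configuration has a point $p\in E$ with $N_\delta(\Theta_p)\ge\delta^{-\min\{s,1\}+\epsilon}$.
\end{thm}

\subsection{Proof sketch}
Let $\tau$ be the best exponent in Theorem \ref{thm.radial}, and suppose that $\tau<\min\{s,1\}$. Take a configuration attaining $\tau$. By minimality, its points see a set of slopes of dimension at least $\tau$ at every coarser scale too. Consider the scales at which the points on a typical line branch. A bush count at such a scale gives an inequality, and minimality leaves it no room to be strict.

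Now choose two such scales $\delta^a$ and $\delta^b$ with $a<b\le2a$. The $\delta^b$-tubes inside one $\delta^a$-tube form a $2\tau$-dimensional planar set with many $\tau$-dimensional projections. Proposition \ref{prop.proj} excludes this. Theorem \ref{thm.main} follows by applying Theorem \ref{thm.radial} to $A\times A$ and using the Cauchy--Schwarz inequality.

Several ingredients are borrowed. The last step is a counting version of the information inequalities of \cite{MO}. Improving a radial projection bound by exchanging $E$ and $F$ is the strategy of \cite{SW,OSW}. Looking inside a thick tube in order to apply Bourgain's theorem goes back to \cite{O,S,OSa}, and two-ends bush counts are classical \cite{W}. The reduction of Proposition \ref{prop.proj} to sumsets follows Bourgain \cite{B10}; see also \cite{ORSW}. Using a gap in a ratio set comes from \cite{BKT,G,GKZ}. Our limiting entropies are a variant of the branching functions of \cite{KS} and the coarse dimensions of \cite{H}. What we believe to be new is the choice of scales in Lemmas \ref{lem.bush} and \ref{lem.rigid}, and the iteration in Lemma \ref{lem.ratio}.

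\section{Preliminaries}\label{sec.prelim}

\subsection{Additive combinatorics}
We quote two standard results about finite non-empty subsets of $\Z$. For the first see \cite[Corollary 6.29]{TV}. For the second see \cite[Theorem 2.29 and Exercise 6.4.10]{TV}; this form is also the one used in \cite{ORSW}.

\begin{thm}[Pl\"unnecke--Ruzsa]\label{thm.pr}
If $|X+Y|\le K|X|$, then every $k$-fold sum $\pm Y\pm\dots\pm Y$ has at most $K^k|X|$ elements.
\end{thm}

\begin{thm}[Balog--Szemer\'edi--Gowers]\label{thm.bsg}
Let $K\ge2$ and $G\subset U\times V$. Suppose that $|G|\ge n^2/K$ and that each of $U$, $V$ and $\{u+v:(u,v)\in G\}$ has at most $n$ elements. Then there are $U'\subset U$ and $V'\subset V$ with
\[
|U'+V'|\le K^{O(1)}n,\qquad|G\cap(U'\times V')|\ge K^{-O(1)}n^2.
\]
\end{thm}

Round to $\Delta\Z$ and apply Theorem \ref{thm.pr} to $Y=\bigcup Y_i$. For bounded $k$ this gives
\begin{equation}\label{eq.pr}
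N_\Delta(X+Y_i)\lessapprox N_\Delta(X)\ \text{ for all }i\le k
\quad\Longrightarrow\quad
N_\Delta(\pm Y_1\pm\dots\pm Y_k)\lessapprox N_\Delta(X).
\end{equation}
Also, if $\diam Y\lesssim1$ and $|r|\ge\Delta$, then
\begin{equation}\label{eq.twoscale}
N_\Delta(X+rY)\gtrsim N_{|r|}(X)\,N_{\Delta/|r|}(Y),
\end{equation}
since $X+rY$ contains $\gtrsim N_{|r|}(X)$ translates of $rY$ that are more than $\Delta$ apart.

For $D\subset\R$, let $\langle D\rangle_k$ be the set of sums of at most $k$ terms, each of which is plus or minus a product of at most $k$ elements of $D$.

\begin{lemma}[Ratios are dense]\label{lem.ratio}
For every $\beta>0$ there is $k$ with the following property. Let $0<\rho\le1/2$, and let $D\subset[-1/\rho,1/\rho]$ be $\rho$-separated with $|D|\ge\rho^{-\beta}$. Then every $t\in[0,1]$ is within $\rho$ of a ratio $e/d$ with $e,d\in\langle D\rangle_k$ and $|d|\ge\rho^k$.
\end{lemma}

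\begin{proof}
We construct sets $D_0=D,D_1,\dots$. Let $g_j$ be the least distance between two points of $D_j$, and let
\[
R_j=\{e/d:e,d\in D_j-D_j,\ d\ne0\}.
\]
This finite set contains $0$ and $1$. If $\dist(t,R_j)\le\rho$, we stop. Otherwise $t$ lies between consecutive elements $e/d$ and $e'/d'$ of $R_j$, and their midpoint $\mu\in[0,1]$ has $\dist(\mu,R_j)>\rho$. For distinct pairs $(x,y),(x',y')\in D_j^2$ we then have
\[
|(x+\mu y)-(x'+\mu y')|\ge\rho g_j.
\]
This is clear if $y=y'$, and otherwise it follows by factoring out $y-y'$. Put
\[
D_{j+1}=2dd'(D_j+\mu D_j)=2dd'D_j+(ed'+e'd)D_j.
\]
Then
\[
|D_{j+1}|=|D_j|^2,\qquad g_{j+1}\ge\rho g_j^3,\qquad
\frac{\diam D_{j+1}}{g_{j+1}}\le\frac2\rho\cdot\frac{\diam D_j}{g_j}.
\]
Consequently $\rho^{-2^j\beta}\le|D_j|\le1+\diam D_j/g_j\le\rho^{-2j-4}$. So we stop after a number $j$ of steps that is bounded in terms of $\beta$. At that point $D_j-D_j\subset\langle D\rangle_k$ and $g_j\ge\rho^k$ for some $k=k(\beta)$.
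\end{proof}

\subsection{Orthogonal projections}
Write $\pi_\xi(\theta,\zeta)=\theta\xi+\zeta$. This is the height of the line $y=\theta x+\zeta$ above $x=\xi$. We now prove the case of Bourgain's projection theorem that we need.

\begin{prop}\label{prop.proj}
Let $0<\tau<1$ and $\alpha>0$. There is no sequence of scales $\Delta\to0$, with $\Delta$-separated sets $\Lambda\subset[0,1]^2$ and finite non-empty families $(\xi_m,\Lambda_m)_{m\in\M}$, where $\xi_m\in[-3,3]$ and $\Lambda_m\subset\Lambda$, such that for all $r\ge\Delta$:
\begin{enumerate}
\item[(a)] $|\Lambda|\approx\Delta^{-2\tau}$, and each disc of radius $r$ contains $\lessapprox r^{2\tau}|\Lambda|$ points of $\Lambda$;
\item[(b)] each interval of length $r$ contains $\xi_m$ for $\lessapprox r^\alpha|\M|$ indices $m$;
\item[(c)] each point of $\Lambda$ lies in $\Lambda_m$ for $\gtrapprox|\M|$ indices $m$;
\item[(d)] $N_\Delta(\pi_{\xi_m}\Lambda_m)\lessapprox\Delta^{-\tau}$ for every $m$.
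\end{enumerate}
\end{prop}

\begin{proof}
Suppose that there is such a sequence. If $\Lambda'\subset\Lambda$ is large, then by (c) and double counting, $\Lambda'\cap\Lambda_m$ is large for a large set of $m$. By (b) we may also require these $\xi_m$ to be at distance $\gtrapprox1$ from any two given points.

\emph{Step 1: a set with small sumset.} Using this observation three times, choose indices, named $1,2,3$, such that $\Lambda'=\Lambda_1\cap\Lambda_2\cap\Lambda_3$ is large and $\xi_1,\xi_2,\xi_3$ are at mutual distance $\gtrapprox1$. The linear coordinates
\[
u=(\xi_2-\xi_3)\pi_{\xi_1},\qquad v=(\xi_3-\xi_1)\pi_{\xi_2}
\]
distort distances by a factor $\approx1$. A direct calculation gives
\begin{equation}\label{eq.coords}
u+t(\xi)v=\frac{(\xi_2-\xi_3)(\xi_2-\xi_1)}{\xi_2-\xi}\,\pi_\xi,
\qquad\text{where }t(\xi)=\frac{(\xi-\xi_1)(\xi_2-\xi_3)}{(\xi_3-\xi_1)(\xi_2-\xi)}.
\end{equation}
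Since $t(\xi_3)=1$, each of $u$, $v$ and $u+v$ maps $\Lambda'$ to a set with $N_\Delta\lessapprox\Delta^{-\tau}$. Round the image of $\Lambda'$ under $(u,v)$ to $\Delta\Z^2$ and apply Theorem \ref{thm.bsg}. Let $B$ be the $\Delta$-neighbourhood of $U'\cup V'$. By \eqref{eq.pr}, the bounded set $B$ satisfies
\[
N_\Delta(B+B)\lessapprox\Delta^{-\tau},
\]
and $(u,v)$ maps a large set $\Lambda''\subset\Lambda'$ into $B\times B$. Let $P$ be the image of $\Lambda''$. By (a), a disc of radius $r\ge\Delta$ contains a proportion $\lessapprox r^{2\tau}$ of $P$. Hence
\begin{equation}\label{eq.Blower}
N_r(B)\gtrapprox r^{-\tau}\qquad(r\ge\Delta).
\end{equation}

\emph{Step 2: dilates with small sumset.} Call $t$ \emph{good} if $|t|\approx1$ and $N_\Delta(B+tB)\lessapprox\Delta^{-\tau}$. For a large set of $m$, the set $\Lambda''\cap\Lambda_m$ is large and $\xi_m$ is at distance $\gtrapprox1$ from $\xi_1$ and $\xi_2$. We claim that $t=t(\xi_m)$ is then good.

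By (d), \eqref{eq.coords} and the pigeonhole principle, there is $Z\subset P$ with $N_\Delta(Z)\gtrapprox\Delta^{-\tau}$ on which $u+tv$ varies by at most $\Delta$. Choose $\gtrapprox N_\Delta(B+tB)$ points of $B\times B$ at which the values of $u+tv$ are $(3+2|t|)\Delta$-separated. The translates of $Z$ by these points lie in $(B+B)\times(B+B)$ and are at least $2\Delta$ apart. Thus
\[
N_\Delta(B+tB)\,\Delta^{-\tau}\lessapprox N_\Delta(B+B)^2\lessapprox\Delta^{-2\tau},
\]
which proves the claim.

Take $k$ from Lemma \ref{lem.ratio} with $\beta=\alpha/3$, and put $\rho=\Delta^{1/(2k+1)}$. By (b), the $\xi_m$ above include $\gtrapprox\rho^{-\alpha/2}$ points that are $\rho^{1/2}$-separated. Since $|t(\xi)-t(\xi')|\gtrapprox|\xi-\xi'|$, their images form a set $D$ of good numbers to which Lemma \ref{lem.ratio} applies.

If $t$ and $t'$ are good then so is $tt'$, by \eqref{eq.pr} with $X=tB$, $Y_1=B$ and $Y_2=tt'B$. Applying \eqref{eq.pr} with $X=B$ now gives, for any fixed $k'$,
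\begin{equation}\label{eq.poly}
N_\Delta(B+z_1B+z_2B+z_3B)\lessapprox\Delta^{-\tau}\qquad(z_1,z_2,z_3\in\langle D\rangle_{k'}).
\end{equation}

\emph{Step 3: a dilate with large sumset.} We use the usual averaging argument \cite{K}. For $z,z'\in P$, the set of $t\in[0,1]$ for which the values of $u+tv$ at $z$ and $z'$ differ by at most $\rho$ has measure $\lesssim\min\{1,\rho/|z-z'|\}$. Summing over dyadic distances, the mean of this quantity over $P\times P$ is $\lessapprox\rho^{\min\{2\tau,1\}}$. By the Cauchy--Schwarz inequality, some $t\in[0,1]$ therefore has
\begin{equation}\label{eq.mar}
N_\rho(B+tB)\gtrapprox\rho^{-\min\{2\tau,1\}}.
\end{equation}
Lemma \ref{lem.ratio} provides $t_1=e_1/d_1$ within $\rho$ of $t$, and $t_2=e_2/d_2$ within $\rho$ of $2\rho$. Put $d=d_1d_2$. Then $d,dt_1,dt_2\in\langle D\rangle_{k'}$ for a fixed $k'$, and $\Delta\le|d|t_2\le1$. We apply \eqref{eq.poly}, then \eqref{eq.twoscale} twice, and finally \eqref{eq.Blower} and \eqref{eq.mar}:
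\begin{align*}
\Delta^{-\tau}&\gtrapprox N_\Delta\bigl(B+d(B+t_1B+t_2B)\bigr)\\
&\gtrsim N_{|d|}(B)\;N_{t_2}(B+t_1B)\;N_{\Delta/(|d|t_2)}(B)\\
&\gtrapprox|d|^{-\tau}\rho^{-\min\{2\tau,1\}}\Bigl(\frac{\Delta}{|d|\rho}\Bigr)^{-\tau}
=\Delta^{-\tau}\rho^{-\min\{\tau,1-\tau\}}.
\end{align*}
This is impossible, as $\rho$ is a fixed positive power of $\Delta$.
\end{proof}

\subsection{Discretised entropy}
For $z\in\R^2$ and $a\in[0,1]$, let $z_a$ be the half-open dyadic square of side $2^{-\lfloor a\log(1/\delta)\rfloor}\sim\delta^a$ that contains $z$. A map on a finite set is \emph{uniform} if any two of its non-empty fibres have sizes in ratio $\approx1$.

\begin{lemma}[Uniformisation]\label{lem.unif}
Take a sequence of scales $\delta\to0$, finite non-empty sets $\Omega$ with $\log|\Omega|\lessapprox1$, and uniformly bounded maps $q,\ell:\Omega\to\R^2$. After passing to a subsequence and replacing $\Omega$ by a large subset, the following hold. The maps $q_0$ and $\ell_0$ are constant, and $q$ is uniform. For all $a,b\in[0,1]$, the map $(q_a,\ell_b)$ is uniform and takes $\approx\delta^{-h(a,b)}$ values, where $h$ is a continuous function.
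\end{lemma}

\begin{proof}
First make $q_0$ and $\ell_0$ constant by pigeonholing. Consider any maps $f_1,\dots,f_k$ on $\Omega$, and put $L=1+\log|\Omega|$. There are numbers $n_i$ and a set $\Omega'$ with $|\Omega'|\ge L^{-k}|\Omega|$ such that each fibre of $f_i$ meeting $\Omega'$ has between $n_i$ and $2n_i$ points in $\Omega$. There are at most $|\Omega|/n_i$ such fibres. Whenever a fibre of some $f_i$ has fewer than $n_i/(2kL^k)$ points left in $\Omega'$, delete those points. Each fibre is emptied at most once, so at least half of $\Omega'$ survives. On the surviving set, the non-empty fibres of each $f_i$ have equal sizes up to a factor $4kL^k$.

Apply this to $q$ and to the maps $(q_a,\ell_b)$ with $a,b\in\{0,1/j,\dots,1\}$, where $j\to\infty$ so slowly that $kL^k\lessapprox1$. Changing $a$ and $b$ by at most $w$ changes the number of values of $(q_a,\ell_b)$ by a factor $\lesssim\delta^{-4w}$. A fibre for general $(a,b)$ is sandwiched between fibres for two neighbouring grid points, so uniformity extends to all $(a,b)$. The same bound shows that the logarithm of the number of values, divided by $\log(1/\delta)$, is Lipschitz in $(a,b)$ up to an error $o(1)$. It therefore converges uniformly along a subsequence.
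\end{proof}

Dyadic squares are nested, so any tuple $X$ of maps $q_a$ and $\ell_b$ is equivalent to a single pair $(q_a,\ell_b)$. We put $\E(X)=h(a,b)$ and $\E(X|Y)=\E(X,Y)-\E(Y)$. Values of several maps \emph{occur together} if they are taken at one element of $\Omega$. Uniformity has three immediate consequences.
\begin{itemize}
\item Every value of $Y$ occurs with $\approx\delta^{-\E(X|Y)}$ values of $X$.
\item Hence $\E(X|Y,Z)\le\E(X|Y)$.
\item Suppose that $X$ determines $X'$. Among the values of $X$ occurring with a given value of $Y$, those with a prescribed value of $X'$ form a proportion $\lessapprox\delta^{\E(X'|Y)}$.
\end{itemize}

\section{Proof of Theorem \ref{thm.radial}}\label{sec.radial}

The \emph{exponent} of a configuration is $\max_p\log N_\delta(\Theta_p)/\log(1/\delta)$. The infimum of the exponents of all $\eta$-configurations increases, as $\eta\downarrow0$, to a limit $\tau\in[0,\infty]$. We must show that $\tau\ge\min\{s,1\}$, so suppose that $\tau<\min\{s,1\}$.

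Take a sequence of $\eta$-configurations with $\eta\to0$ and exponents tending to $\tau$. Some $p$ has $\gtrapprox|F|$ partners $q$. The partners giving slopes in any one interval of length $\delta$ lie in a strip of width $O(\delta)$. Hence $\tau\ge\kappa>0$.

For $(p,q)\in\Omega$, let $\ell=(\theta,\zeta)$, where $y=\theta x+\zeta$ is the line $pq$. This map is bounded in terms of $\kappa$. Apply Lemma \ref{lem.unif} to $q$ and $\ell$. We still have $\eta$-configurations, for a new sequence $\eta\to0$, and no exponent has increased. Put
\[
\I(a,b)=\E(q_a)-\E(q_a|\ell_b)=\E(\ell_b)-\E(\ell_b|q_a).
\]
This is non-decreasing in $b$.

\begin{lemma}\label{lem.inputs}
For all $a,b\in[0,1]$ we have
\[
\E(q_a)\ge sa,\qquad\E(\ell_b|q_a)\ge\tau b,\qquad\I(1,1)\le\tau.
\]
\end{lemma}

\begin{proof}
Each value of $q_a$ accounts for $\lessapprox\delta^{sa}|E||F|$ pairs, which gives the first bound.

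For the second we may assume that $b>0$. Exchange $E$ and $F$, and replace $\delta$ by $\delta^b$. The result is a $\max\{\eta/b,\eta^b\}$-configuration. By the definition of $\tau$, some point $q$ occurs with $\gtrapprox\delta^{-\tau b}$ values of $\ell_b$. So does the square $q_a$ containing it.

For the third, the uniformity of $q$ shows that every $q$ that occurs has $\gtrapprox|E|$ partners $p$. Thus $(p,q_1)$ takes $\gtrapprox|E|\delta^{-\E(q_1)}$ values. On the other hand, each $p$ occurs with $\lessapprox\delta^{-\tau}$ values of $\ell_1$, and each of these occurs with $\approx\delta^{-\E(q_1|\ell_1)}$ values of $q_1$. Hence $\E(q_1)\le\tau+\E(q_1|\ell_1)$.
\end{proof}

The function $\psi(a)=\E(q_a|\ell_1)$ is continuous and non-decreasing, and $\psi(0)=0$. Define the set of \emph{branching scales} by
\[
\Gamma=\{a\in[0,1]:\psi(b)>\psi(a)\text{ for all }b\in(a,1]\}.
\]
For every $w\in[0,1]$, the largest $a$ with $\psi(a)=\psi(w)$ belongs to $\Gamma$.

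\begin{lemma}[Bush count]\label{lem.bush}
If $a\in\Gamma$ and $a\le b\le1$, then
\[
\E(q_b|q_a)\ge\E(q_b|q_a,\ell_b)+\E(\ell_{b-a}|q_b).
\]
\end{lemma}

\begin{proof}
We may assume that $a<b$. Let $0<\epsilon<b-a$. Fix a value $S$ of $q_b$, and let $Q$ be the value of $q_a$ containing it. Inside each value of $\ell_{b-a}$ that occurs with $S$, select one value $T$ of $\ell_b$ that occurs with $S$. There are $\approx\delta^{-\E(\ell_{b-a}|q_b)}$ selected $T$.

Each pair $(Q,T)$ occurs with $\approx\delta^{-\E(q_b|q_a,\ell_b)}$ values $S'$ of $q_b$. Since $a\in\Gamma$,
\[
\E(q_{a+\epsilon}|q_a,\ell_b)\ge\E(q_{a+\epsilon}|q_a,\ell_1)=\psi(a+\epsilon)-\psi(a)>0.
\]
So at least half of these $S'$ are at distance at least $\delta^{a+\epsilon}$ from $S$. For such an $S'$, the lines of bounded slope passing within $O(\delta^b)$ of both $S$ and $S'$ have parameters in a disc of radius $O(\delta^{b-a-\epsilon})$. Hence $S'$ arises from $O(\delta^{-2\epsilon})$ of the selected $T$. As $Q$ contains only $\approx\delta^{-\E(q_b|q_a)}$ values of $q_b$, the inequality holds with a loss of $2\epsilon$. Let $\epsilon\to0$.
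\end{proof}

\begin{lemma}[Rigidity]\label{lem.rigid}
For every $w\in[0,1]$ we have $\psi(w)\ge(s-\tau)w$ and $\E(\ell_w)\ge2\tau w$. If $a\in\Gamma$ and $a\le b\le1$, then
\[
\E(\ell_a|q_a)=\tau a,\qquad\E(\ell_a)=2\tau a,\qquad\E(q_a|\ell_b)=\E(q_a|\ell_a).
\]
\end{lemma}

\begin{proof}
Let $a\in\Gamma$. Lemma \ref{lem.bush} with $b=1$ and Lemma \ref{lem.inputs} give
\[
\I(1,1)-\I(a,1)=\E(q_1|q_a)-\E(q_1|q_a,\ell_1)\ge\tau(1-a).
\]
Since $\I(1,1)\le\tau$, it follows that $\I(a,1)\le\tau a$. Therefore
\[
\psi(a)=\E(q_a)-\I(a,1)\ge(s-\tau)a.
\]
Every $w$ has some $a\in\Gamma$ with $a\ge w$ and $\psi(a)=\psi(w)$, so $\psi(w)\ge(s-\tau)w$ for all $w$.

In particular $0\in\Gamma$. Lemma \ref{lem.bush} at this scale gives $\I(w,w)\ge\E(\ell_w|q_w)\ge\tau w$, and so
\[
\E(\ell_w)=\I(w,w)+\E(\ell_w|q_w)\ge2\tau w.
\]
Finally, for $a\in\Gamma$ and $b\ge a$,
\[
\tau a\le\E(\ell_a|q_a)\le\I(a,a)\le\I(a,b)\le\I(a,1)\le\tau a.
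\]
Equality holds throughout, which gives the three identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.radial}]
The function $\psi$ maps $\Gamma$ onto $[0,\psi(1)]$, and $\psi(1)>0$. So $\Gamma$ is uncountable, and it has two points in some interval $(2^{-j-1},2^{-j}]$. Fix $a,b\in\Gamma$ with $a<b\le2a$, and fix a value $T$ of $\ell_a$.

Rescale $T$ to the unit square. Let $\Lambda$ be the set of values of $\ell_b$ inside $T$, identified with their rescaled centres. It is $\Delta$-separated, where $\Delta\sim\delta^{b-a}$ is their rescaled side length. Let $\M$ be the set of values of $q_a$ occurring with $T$. For $m\in\M$, let $\xi_m$ be the first coordinate of the centre of $m$, and let $\Lambda_m$ consist of the elements of $\Lambda$ that occur with $m$. We check the conditions of Proposition \ref{prop.proj} with $\alpha=s-\tau$, using Lemma \ref{lem.rigid}. It suffices to consider $r=\delta^w$ with $0\le w\le b-a$.

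(a) We have $\E(\ell_b|\ell_a)=2\tau(b-a)$, so $|\Lambda|\approx\Delta^{-2\tau}$. A disc of radius $r$ meets $O(1)$ rescaled values of $\ell_{a+w}$, and $\E(\ell_{a+w}|\ell_a)\ge2\tau w$.

(b) The squares in $\M$ lie within $O(\delta^a)$ of one line of bounded slope, and $w\le a$. Hence those with $\xi_m$ in a given interval of length $r$ lie in $O(1)$ values of $q_w$. Moreover $\E(q_w|\ell_a)\ge\psi(w)\ge\alpha w$.

(c) Each element of $\Lambda$ occurs with $\approx\delta^{-\E(q_a|\ell_b)}=\delta^{-\E(q_a|\ell_a)}\approx|\M|$ members of $\M$.

(d) Let $\lambda\in\Lambda_m$. Then $\lambda$ occurs with some value $S\subset m$ of $q_b$. By Lemmas \ref{lem.inputs} and \ref{lem.rigid},
\[
\E(\ell_b|q_b,\ell_a)=\E(\ell_b|q_b)-\E(\ell_a|q_b)\ge\tau b-\E(\ell_a|q_a)=\tau(b-a).
\]
So $\gtrapprox\Delta^{-\tau}$ elements of $\Lambda$ occur with $S$. Before rescaling, the corresponding lines pass within $O(\delta^b)$ of $S$, and their slopes agree up to $O(\delta^a)$. Their heights above $\xi_m$ therefore agree up to $O(\delta^b+\delta^{2a})=O(\delta^b)$. After rescaling, this says that $\pi_{\xi_m}$ sends $\gtrapprox\Delta^{-\tau}$ points of $\Lambda$ to within $O(\Delta)$ of $\pi_{\xi_m}\lambda$. As $\lambda\in\Lambda_m$ was arbitrary,
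\[
N_\Delta(\pi_{\xi_m}\Lambda_m)\lessapprox|\Lambda|\Delta^\tau\approx\Delta^{-\tau}.
\]

Since $0<\tau<1$ and $\alpha>0$, this contradicts Proposition \ref{prop.proj}.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We may assume that $C\ge1$. Fix $\epsilon>0$, put $s=2\sigma$ and $\kappa=\min\{\sigma,(2C)^{-1/\sigma}\}$, and take $\eta$ from Theorem \ref{thm.radial}. We may also assume that $\delta$ is small in terms of $C$, $\sigma$ and $\epsilon$, as the theorem is trivial otherwise.

Let $E=\mp(A\times A)$ and $F=A\times A$. A disc of radius $r\ge\delta$ contains at most a proportion $C^2r^{2\sigma}$ of either set. A strip of width $r$ meets all horizontal lines, or all vertical lines, in segments of length at most $\sqrt2\,r$. It therefore contains at most a proportion $Cr^\sigma$ of either set. Identify the pair $p=\mp(a_1,a_2)$, $q=(a_3,a_4)$ with the quadruple $(a_1,\dots,a_4)\in A^4$. Its slope is
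\[
\theta=\frac{a_4\pm a_2}{a_3\pm a_1}.
\]
By the choice of $\kappa$, at least half of all quadruples have $|a_3\pm a_1|\ge\kappa$. Partition these into classes $\Omega_J$, according to the interval $J=[j\delta,(j+1)\delta)$ containing $\theta$.

Fewer than $\delta^{-c+\epsilon}$ classes have more than $\delta^{c-\epsilon}|A|^4$ elements. Their union has fewer than $|A|^4/4$ elements, since otherwise it would be an $\eta$-configuration contradicting Theorem \ref{thm.radial}. (The upper bound in Definition \ref{def.config}(2) holds because $|A|\le2/\delta$.) The other classes thus contain at least $|A|^4/4$ quadruples, and so
\begin{equation}\label{eq.slopes}
\Bigl(\sum_J|\Omega_J|^{1/2}\Bigr)^2\ge\tfrac1{16}\,\delta^{-c+\epsilon}|A|^4.
\end{equation}

To a quadruple in $\Omega_J$ and an element $z\in A$, associate the vectors
\[
f=(a_3\pm a_1,\ a_4\pm a_2),\qquad g=(za_1,za_2,za_3,za_4).
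\]
Let $n_J$ and $n'_J$ be the numbers of cells of the $\delta$-grids in $\R^2$ and $\R^4$ that are met by these $f$ and $g$, respectively. We have
\[
\theta=\frac{f_2}{f_1}=\frac{g_4\pm g_2}{g_3\pm g_1},\qquad
z=\frac{g_3\pm g_1}{f_1},\qquad a_i=\frac{g_i}{z},
\]
and every denominator has absolute value at least $\kappa/2$. By the first identity, any one cell is counted for $O(1)$ intervals $J$. Hence
\[
\sum_Jn_J\lesssim N_\delta(A\pm A)^2,\qquad\sum_Jn'_J\lesssim N_\delta(AA)^4.
\]
By the other two identities, the cells of $f$ and $g$ together determine $z$ and the $a_i$ up to $O(\delta)$. Since $A$ is $\delta$-separated, this gives $|A||\Omega_J|\lesssim n_Jn'_J$. The Cauchy--Schwarz inequality and \eqref{eq.slopes} now yield
\[
N_\delta(A\pm A)^2N_\delta(AA)^4\gtrsim\Bigl(\sum_J(n_Jn'_J)^{1/2}\Bigr)^2\gtrsim\delta^{-c+\epsilon}|A|^5.
\]

For quotients, take $z=1/a_1$ instead of letting $z$ range over $A$. Then $g\in\{1\}\times(A/A)^3$, so $\sum_Jn'_J\lesssim N_\delta(A/A)^3$, while $|\Omega_J|\lesssim n_Jn'_J$. The same calculation gives
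\[
N_\delta(A\pm A)^2N_\delta(A/A)^3\gtrsim\delta^{-c+\epsilon}|A|^4.
\]
As $|A|\ge\delta^{-\sigma}/C$ and $\epsilon>0$ was arbitrary, both inequalities of the theorem follow.\qed

\end{document}
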